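\documentclass[12pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}{Conjecture}
\newtheorem{prob}{Problem}

\newcommand{\pen}{\operatorname{pen}}

\begin{document}

\title{The complexity of shortest paths among removable non-convex obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given pairwise disjoint polygons in the plane, two points and an integer $k$, we wish to find a shortest path between the points that passes through at most $k$ of the polygons.  This can be done in polynomial time when the polygons are convex.  We show that one reflex vertex per polygon is enough to make the problem intractable: unless $\mathbf{FPT}=\mathbf{W[1]}$, there is no polynomial time algorithm even for disjoint quadrilaterals with polynomially bounded integer coordinates.  Under the same assumption there is no fully polynomial approximation scheme, even if both the length and the number of polygons crossed may be exceeded by a factor $1+\varepsilon$.  Under the Exponential Time Hypothesis, instances with $N$ vertices cannot be solved in time $N^{o(\sqrt{\log N})}$.
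\end{abstract}

\section{Introduction}

This paper concerns shortest paths with obstacle violations, a problem introduced by Hershberger, Kumar and Suri in \cite{hks}.  We are given a family of pairwise disjoint polygonal obstacles in the plane, with $N$ vertices in total, and two points $s$ and $t$.  A limited number of obstacles may be removed, and the aim is to choose them so that the shortest route from $s$ to $t$ around the remaining obstacles is as short as possible.  Two versions have been studied.
\begin{itemize}
\item In VIOLATION-PATH we are given an integer $k$, and may remove any $k$ obstacles.
\item In WEIGHTED-VIOLATION-PATH each obstacle has a cost, and we may remove any set of obstacles whose total cost is within a given budget.
\end{itemize}

For convex obstacles both problems are well understood.  Hershberger, Kumar and Suri \cite{hks} solve VIOLATION-PATH in time $O(k^2N\log N)$.  Agarwal, Kumar, Sintos and Suri \cite{akss} show that WEIGHTED-VIOLATION-PATH is NP-hard even for vertical segments, and give a fully polynomial \emph{bicriteria} scheme for convex polygons.  In time polynomial in $N$ and $1/\varepsilon$, this finds a path that exceeds the optimal length and the budget each by a factor of at most $1+\varepsilon$.

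Convexity matters because a shortest path has no reason to return to a convex obstacle that it has left.  It is therefore enough to count crossings, without remembering which obstacles were crossed.  A non-convex obstacle can block the path in two distant places, and a single removal then clears both.  To our knowledge, it has remained open whether either algorithm can be extended to disjoint non-convex polygons.  The hardness result of \cite{akss} does not decide this, as it depends on large costs and concerns obstacles to which both algorithms apply.

We show that neither algorithm extends, under standard assumptions.  The following results hold even when every obstacle is a quadrilateral and all coordinates are integers bounded by a polynomial in $N$.
\begin{itemize}
\item VIOLATION-PATH cannot be solved in polynomial time, unless $\mathbf{FPT}=\mathbf{W[1]}$.

\item VIOLATION-PATH has no fully polynomial bicriteria scheme, unless $\mathbf{FPT}=\mathbf{W[1]}$.

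\item VIOLATION-PATH cannot be solved in time $N^{o(\sqrt{\log N})}$, unless the Exponential Time Hypothesis fails.
\end{itemize}
Since triangles are convex, four is the smallest number of vertices per obstacle for which such results can hold.  Note that $k$ is part of the input throughout: these are lower bounds for the ordinary, unparameterised problem.  We do not prove NP-hardness, because the size of our reduction from the clique problem is exponential in a function of the size of the clique sought.  Parameterised reductions have long given evidence of this kind for problems not known to be NP-hard, such as domination in tournaments \cite{df}.

Stronger hardness results are known when obstacles may overlap.  It is then NP-hard just to minimise the number of obstacles crossed, even for line segments \cite{acgk}, although this problem is fixed parameter tractable in $k$ \cite{el}.  Eiben and Kanj \cite{ek} show that a graph formulation, which also allows overlaps, becomes $\mathbf{W[1]}$-hard in $k$ when a bound on the length is added.  These results do not apply to disjoint obstacles, which can always be avoided entirely and which cannot carry information across one another.  A different model, in which each excursion into the forbidden region is charged separately, is studied in \cite{mnprs}.

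Section \ref{notation} contains our definitions, including that of a one-dimensional intermediate structure which we call a track.  In Section \ref{geometry} we show that tracks can be simulated by disjoint quadrilaterals, and in Section \ref{clique} that they can encode the clique problem.  The lower bounds are deduced in Section \ref{bounds}.

\section{Notation and Definitions}
\label{notation}

We write $[n]=\{1,\ldots,n\}$ and $z^+=\max\{z,0\}$.  Obstacles are closed simple polygons.  A path \emph{violates} an obstacle if it meets its interior, and a \emph{$k$-path} is a path from $s$ to $t$ that violates at most $k$ different obstacles.  We denote by $d_k$ the infimum of the lengths of all $k$-paths.  We say that an algorithm \emph{solves} VIOLATION-PATH if it computes $d_k$ with additive error less than $1/2$.  This is a weaker requirement than finding a shortest $k$-path, and it involves no exact comparison of sums of square roots.

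A \emph{track} consists of a sequence of \emph{cells} $1,\ldots,c$, a positive integer $H$ called the \emph{ceiling}, and a finite set $\mathcal{H}$ of \emph{hooks}.  Every hook is either \emph{lower} or \emph{upper}, has a positive integer weight, and has two \emph{ends}.  Each end lies in a cell and has a non-negative integer \emph{height}.  A hook whose ends lie in the same cell at the same height is a \emph{loop}; the ends of every other hook lie in different cells.  Two hooks, with ends in cells $i\leq j$ and $i'\leq j'$ respectively, \emph{cross} if $i<i'<j<j'$ or $i'<i<j'<j$.  We require that no two lower hooks cross and that no two upper hooks cross.  Thus the hooks form a two-page book embedding, in the sense of \cite{bk}.

Let $F\subseteq\mathcal{H}$ be a set of hooks, which we think of as those left in place, and write $w(F)$ for its total weight.  For each cell $i$, set
\begin{align*}
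\alpha_i(F) &= \max\bigl(\{0\}\cup\{\text{heights of ends in cell $i$ of lower hooks in $F$}\}\bigr),\\
\beta_i(F) &= \min\bigl(\{H\}\cup\{\text{heights of ends in cell $i$ of upper hooks in $F$}\}\bigr).
\end{align*}
The \emph{penalty} of $F$ in cell $i$ is $(\alpha_i(F)-\beta_i(F))^+$, and $\pen(F)$ is the sum of its penalties over all cells.  Given non-negative integers $T$ and $\Delta$, we call $F$ \emph{$(T,\Delta)$-good} if $w(F)\geq T$ and $\pen(F)\leq\Delta$.

In the problem MULTICOLOURED-CLIQUE we are given a graph $G$ and a partition $V_1,\ldots,V_r$ of its vertices, and must decide whether $G$ has a \emph{multicoloured clique}, that is, a clique with one vertex in each class.  We use two standard facts.
\begin{itemize}
\item Unless $\mathbf{FPT}=\mathbf{W[1]}$, there is no computable $f$ such that MULTICOLOURED-CLIQUE can be solved in time $f(r)|V(G)|^{O(1)}$ \cite{fhrv}.
\item Under the Exponential Time Hypothesis, 3-colourability of graphs on $\nu$ vertices cannot be decided in time $2^{o(\nu)}$ \cite{ipz}.
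\end{itemize}

\section{Tracks can be simulated by quadrilaterals}
\label{geometry}

The aim of this section is the following theorem.

\begin{thm}
Suppose we are given a track with $c$ cells, in which the ceiling and all heights are at most $h$, together with integers $0\leq T\leq w(\mathcal{H})$ and $\Delta\geq 0$.  Then we can construct an integer $L$ and an instance of VIOLATION-PATH, whose obstacles are pairwise disjoint quadrilaterals with integer coordinates, such that
\begin{enumerate}
\item if the track has a $(T,\Delta)$-good set then $d_k\leq L$, and
\item otherwise $d_k\geq L+1$.
\end{enumerate}
There are at least $w(\mathcal{H})+c$ obstacles.  The running time, $k$, $L$ and the absolute values of all coordinates are bounded by a polynomial in $c+h+\Delta+w(\mathcal{H})$.
\label{simulation}
\end{thm}

The points $s$ and $t$ will lie on the $x$-axis.  Lower hooks become thin V-shaped obstacles reaching up from far below, and upper hooks become inverted copies reaching down from far above.  The vertical scale will be so large that the length of a path is essentially the total distance it travels up and down.  Using detours around tall thin obstacles to put a price on leaving them in place is an idea from the reduction in \cite{akss}.

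\subsection{The construction}

Set $k=w(\mathcal{H})-T$.  Replace each hook of weight $w$ by $w$ identical copies, which we call \emph{arcs}.  Copies of the same hook do not cross.

\begin{lma}
The ends of the lower arcs can be listed, cell by cell, so that the intervals of the list spanned by any two lower arcs are nested or disjoint.  The same is true for the upper arcs.
\label{ordering}
\end{lma}

\begin{proof}
We process the cells from left to right, keeping a stack of the arcs for which exactly one end has been listed.  At cell $i$ we first pop the arcs that finish in cell $i$, listing their right ends.  Next we list the two ends of each loop in cell $i$ consecutively.  Finally we push the other arcs that start in cell $i$, in non-increasing order of finishing cell, listing their left ends.

It suffices to check that the finishing cells are always non-increasing from the bottom of the stack to the top, for then the arcs to be popped are indeed on top.  Suppose that an arc from $i$ to $j$ is pushed onto an arc from $i'$ to $j'$, so $i'\leq i<j'$.  If $i'=i$ then $j\leq j'$ by our choice of order.  If $i'<i$ then $j\leq j'$ because the arcs do not cross.
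\end{proof}

To each cell we now add $k+1$ upper loops of height $0$, called \emph{entry posts}, and $k+1$ lower loops of height $H$, called \emph{exit posts}.  These also count as arcs.  We arrange all ends in a single list, cell by cell, using the following order within each cell:
\begin{center}
entry posts, \quad other lower ends, \quad other upper ends, \quad exit posts.
\end{center}
The two ends of each post are consecutive, and the other ends are ordered as in Lemma \ref{ordering}.  Number the positions in this list $1,\ldots,P$.  Any two lower arcs span nested or disjoint intervals of positions, as do any two upper arcs.  Now put
$$U=P+1,\qquad L_0=U(2cH+2\Delta+1),\qquad Y=L_0+U(h+1),$$
and let $y_p$ be $U$ times the height of the end at position $p$, so $0\leq y_p\leq Y$.  We take $s=(0,0)$ and $t=(P+1,0)$, and refer to the region $|y|\leq Y$ as \emph{the strip}.

For a lower arc with ends at positions $p<p'$, define
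$$a=\Bigl(p-\frac{y_p}{8Y},\,y_p\Bigr),\qquad a'=\Bigl(p'+\frac{y_{p'}}{8Y},\,y_{p'}\Bigr),$$
$$z=\Bigl(\frac{p+p'}{2},\,-4Y(p'-p)\Bigr),\qquad z'=z-(0,Y).$$
Its obstacle is the quadrilateral $az'a'z$, which has a reflex vertex at $z$.  It is the union of the triangles $azz'$ and $a'zz'$, which we call the \emph{arms} at $p$ and $p'$.  Their \emph{tips} are $a$ and $a'$, and each tip is the unique highest point of its arm.  For an upper arc, we carry out the same construction with $-y_p$ and $-y_{p'}$ in place of $y_p$ and $y_{p'}$, and then reflect in the $x$-axis.  The arm at $p$ again has its tip at height $y_p$, but the tip is now its unique lowest point.

\begin{lma}
Every point of the strip that lies in the arm at $p$ satisfies $|x-p|\leq 1/4$.  Moreover, the obstacles are pairwise disjoint and contain neither $s$ nor $t$.
\label{disjoint}
\end{lma}

\begin{proof}
We use the linear coordinates $\xi=x+y/(8Y)$ and $\eta=x-y/(8Y)$, each of which differs from $x$ by at most $1/8$ in the strip.  Consider a lower arc with ends at $p<p'$.  In these coordinates $z=(p,p')$ and $z'=(p-\frac18,p'+\frac18)$.  Also $\xi(a)=p$ and $\eta(a')=p'$, while $|\eta(a)-p|\leq\frac14$ and $|\xi(a')-p'|\leq\frac14$.  Hence the left arm satisfies
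\begin{equation}
|\xi-p|\leq\tfrac18,\qquad p-\tfrac14\leq\eta\leq p'+\tfrac14,
\label{left}
\end{equation}
and the right arm satisfies
\begin{equation}
|\eta-p'|\leq\tfrac18,\qquad p-\tfrac14\leq\xi\leq p'+\tfrac14.
\label{right}
\end{equation}
This proves the first assertion for lower arcs.

Take a second lower arc, with ends at $o<o'$.  The integers $p,p',o,o'$ are distinct, so the two left arms are disjoint by (\ref{left}), and the two right arms by (\ref{right}).  If the arm at $p$ met the arm at $o'$, then comparing $\xi$-coordinates would give $o\leq p\leq o'$, and comparing $\eta$-coordinates would give $p\leq o'\leq p'$.  Thus $o<p<o'<p'$, which is impossible.  By symmetry the arms at $o$ and $p'$ are disjoint as well.

So far we have used only that the tips lie in the strip, so the same conclusions hold for upper arcs.  Lower obstacles lie in the half-plane $y\leq Y$ and upper obstacles in $y\geq 0$, so a lower and an upper obstacle could only meet in the strip.  This is ruled out by the first assertion, which also shows that no obstacle contains $s$ or $t$.
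\end{proof}

\subsection{Paths and good sets}

The next two lemmas relate short $k$-paths to good sets of hooks.

\begin{lma}
If the track has a $(T,\Delta)$-good set, then there is a $k$-path of length at most $L_0$.
\label{good=>path}
\end{lma}

\begin{proof}
Let $F$ be good, and write $\alpha_i=\alpha_i(F)$ and $\beta_i=\beta_i(F)$.  For each position $p$ in cell $i$, the path runs horizontally from $x=p-\frac12$ to $x=p+\frac12$.  It does so at height $0$ for an entry post, $UH$ for an exit post, $U\alpha_i$ for any other lower end, and $U\beta_i$ for any other upper end.  We add horizontal segments of length $\frac12$ at $s$ and $t$, and join consecutive segments vertically.

This path lies in the strip.  By Lemma \ref{disjoint}, the only part of it that can meet the arm at $p$ is the horizontal segment for position $p$.  If this arm belongs to a post or to a copy of a hook in $F$, then the segment meets it at most in its tip.  So the path violates at most $w(\mathcal{H})-w(F)\leq k$ obstacles.

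The horizontal segments have total length $U$.  The vertical distance travelled in cell $i$, including the return to height $0$ after the exit posts, is at most
$$U\bigl(\alpha_i+|\alpha_i-\beta_i|+(H-\beta_i)+H\bigr)=U\bigl(2H+2(\alpha_i-\beta_i)^+\bigr).$$
The total length is therefore at most $U+U(2cH+2\pen(F))\leq L_0$.
\end{proof}

\begin{lma}
If there is a $k$-path of length less than $L_0+U$, then the track has a $(T,\Delta)$-good set.
\label{path=>good}
\end{lma}

\begin{proof}
Let $\gamma$ be such a path.  Since $L_0+U\leq Y$, it stays in the strip.  Let $F$ be the set of hooks that have at least one copy whose obstacle is not violated by $\gamma$.  All copies of the other hooks are violated, so $w(\mathcal{H})-w(F)\leq k$, that is, $w(F)\geq T$.  It remains to bound $\pen(F)$.

For each position $p$, take the line through the tip of the arm at $p$ and the midpoint of the opposite side of that arm, and let $S_p$ be the part of this line in the strip.  Between these two points the $y$-coordinate changes by at least $3Y$, while one of $\xi$ and $\eta$, which equals $p$ at the tip, changes by $1/16$.  That coordinate is thus within $1/16$ of $p$ throughout $S_p$, and so $|x-p|<1/4$ on $S_p$.  It follows that $S_1,\ldots,S_P$ are disjoint segments, each separating $s$ from $t$ in the strip, and that they appear in this order from left to right.

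Let $g_p$ be the first point of $\gamma$ on $S_p$.  Then $\gamma$ visits $g_1,\ldots,g_P$ in order.  If the arm at $p$ is lower, every point of $S_p$ below its tip is interior to the obstacle.  So, if this obstacle is not violated, $g_p$ has height at least $y_p$.  Similarly, if the arm at $p$ belongs to an upper obstacle that is not violated, then $g_p$ has height at most $y_p$.

Each cell has $k+1$ posts of each kind, so it has an entry post and an exit post that are not violated.  For cell $i$ these give points $e_i$ and $f_i$ among the $g_p$, of height at most $0$ and at least $UH$ respectively.  Set $e_{c+1}=t$, and write $\alpha=\alpha_i(F)$ and $\beta=\beta_i(F)$.  We claim that the part of $\gamma$ from $e_i$ to $e_{i+1}$ travels a vertical distance of at least $U(2H+2(\alpha-\beta)^+)$.  There are three cases.
\begin{enumerate}
\item If $\alpha\leq\beta$, the climb to $f_i$ and the descent to $e_{i+1}$ give at least $2UH$.

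\item If $\alpha>\beta=H$, then $\alpha$ is the height of an end in cell $i$ of a lower hook in $F$.  So this part of $\gamma$ reaches height $U\alpha$, and travels at least $2U\alpha=U(2H+2(\alpha-\beta))$.

\item If $\alpha>\beta$ and $\beta<H$, then both $\alpha$ and $\beta$ are attained by ends of hooks in $F$, and the lower end precedes the upper end.  So after $e_i$ the path rises to height at least $U\alpha$, falls to height at most $U\beta$, rises to $f_i$ and falls to $e_{i+1}$.  The distance travelled is at least
$$U\bigl(\alpha+(\alpha-\beta)+(H-\beta)+H\bigr)=U\bigl(2H+2(\alpha-\beta)\bigr).$$
\end{enumerate}
Summing over the cells gives
$$U\bigl(2cH+2\pen(F)\bigr)<L_0+U=U(2cH+2\Delta+2).$$
As $\pen(F)$ is an integer, it is at most $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simulation}]
Multiply all coordinates by $8Y$, which makes them integers, and set $L=8YL_0$.  The obstacles are disjoint by Lemma \ref{disjoint}.  If there is a good set then $d_k\leq L$ by Lemma \ref{good=>path}.  Otherwise $d_k\geq L+8YU\geq L+1$ by Lemma \ref{path=>good}.  There are $w(\mathcal{H})+2c(k+1)$ obstacles, and the remaining bounds follow from the definitions of $k$, $U$, $L_0$ and $Y$.
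\end{proof}

\section{Tracks can encode cliques}
\label{clique}

We now turn to the combinatorial half of the reduction.

\begin{thm}
Given a graph $G$ on $n$ vertices, with vertex classes $V_1,\ldots,V_r$ where $r\geq 2$, we can construct a track and non-negative integers $T$ and $\Delta$ such that the track has a $(T,\Delta)$-good set if and only if $G$ has a multicoloured clique.  The running time, the number of cells, the ceiling, the heights, $w(\mathcal{H})$ and $\Delta$ are all at most $2^{O(r^2)}n^{O(1)}$.
\label{encoding}
\end{thm}

We first restate the clique problem as a system of constraints on a grid, following Marx's grid tiling reduction (see \cite{marx} and \cite[Chapter 14]{cygan}).  Let $\Gamma$ be the grid with node set $[r]^2$, with edges directed from $(i,j)$ to $(i,j+1)$ and from $(i,j)$ to $(i+1,j)$.  It has $m=2r(r-1)\geq 4$ edges.  We write $\deg(v)$ for the total number of edges incident with $v$.

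Call a pair $(x,y)\in V_i\times V_j$ \emph{admissible} at the node $(i,j)$ if either $i=j$ and $x=y$, or $i\neq j$ and $xy\in E(G)$.  Put $q=n^2$ and identify $V(G)^2$ with $[q]$.  For an edge $e$ from $u$ to $v$, let $R_e\subseteq[q]^2$ consist of those $(a,b)$ such that $a$ is admissible at $u$, $b$ is admissible at $v$, and the two pairs agree in the coordinate in which $u$ and $v$ agree.  A \emph{labelling} is a map $\phi:[r]^2\to[q]$ such that $(\phi(u),\phi(v))\in R_e$ for every edge $e$ from $u$ to $v$.

In a labelling, the first entry of $\phi(i,j)$ depends only on $i$ and the second only on $j$, so $\phi(i,j)=(x_i,y_j)$.  Admissibility then says exactly that $x_i=y_i$ for all $i$ and that $x_1,\ldots,x_r$ form a multicoloured clique.  Conversely, such a clique gives the labelling $\phi(i,j)=(x_i,x_j)$.  So a labelling exists if and only if $G$ has a multicoloured clique.

\subsection{The construction}

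Identify the edges of $\Gamma$ with the integers $0,\ldots,m-1$, in any order.  An \emph{item} is a triple $\iota=(e,a,b)$ with $(a,b)\in R_e$, and $I$ denotes the set of all items.  A good set will be forced to select exactly one item for each edge.  This is not enforced locally.  Instead, selecting an item for the edge $e$ incurs a penalty of $2^e$, and the weights will force the penalties to sum to $2^m-1$ using at most $m$ items.

The track has one cell for each node of $\Gamma$ and one for each item.  To order them, let $N_d$ be the list of the nodes $(i,j)$ with $i+j=d$, in increasing order of $i$.  Give the edge from $(i,j)$ to $(i',j')$, and each of its items, the \emph{key} $i+i'$.  Let $I_d$ be the list of the items whose edges start in $N_d$, in non-increasing order of key.  The cells appear in the order
$$N_2,\ I_2,\ N_3,\ I_3,\ \ldots,\ I_{2r-1},\ N_{2r}.$$

Set
$$D=2^m,\qquad H=qD,\qquad M=4qm,\qquad K=M(m+1),\qquad W=KD,$$
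and take $H$ as the ceiling.  For each item $\iota=(e,a,b)$, where $e$ goes from $u$ to $v$, there are three hooks $A_\iota$, $B_\iota$ and $C_\iota$.  For each node $v$ and each $\ell\in\{0,\ldots,q-1\}$ there is one further hook $Z_{v,\ell}$.  They are defined as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
Hook & Kind & Weight & Ends (cell, height)\\
\hline
$A_\iota$ & lower & $K2^e-M+a+b$ & $(u,\,aD)$ and $(\iota,\,H+2^e)$\\
$B_\iota$ & upper & $W$ & $(\iota,\,0)$ and $(v,\,(b-1)D)$\\
$C_\iota$ & lower & $W$ & loop at $(v,\,bD)$\\
$Z_{v,\ell}$ & upper & $\deg(v)$ & loop at $(v,\,\ell D)$
\end{tabular}
\end{center}
Since $a+b\leq 2q<M<K$, the weight of $A_\iota$ lies strictly between $0$ and $W$.  Finally, put
$$\Delta=2^m-1,\qquad T=W|I|+K\Delta-Mm+2mq.$$

\begin{lma}
No two lower hooks cross, and no two upper hooks cross.
\label{noncrossing}
\end{lma}

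\begin{proof}
Loops cross nothing, so we need only consider the hooks $A_\iota$ and $B_\iota$.  For $\iota\in I_d$, the hook $A_\iota$ runs from $N_d$ to $I_d$, and $B_\iota$ runs from $I_d$ to $N_{d+1}$.  Hence hooks of the same kind belonging to different values of $d$ span disjoint intervals of cells.

An edge with key $\kappa$ starts at a node with first coordinate $\lfloor\kappa/2\rfloor$, and finishes at a node with first coordinate $\lceil\kappa/2\rceil$.  Suppose that $\iota$ precedes $\iota'$ in $I_d$, and that their edges go from $u$ to $v$ and from $u'$ to $v'$ respectively.  The key of $\iota'$ is at most that of $\iota$, so in the order of the cells we have
$$u'\leq u<\iota<\iota'<v'\leq v.$$
Thus $A_\iota$ is nested inside $A_{\iota'}$, and $B_{\iota'}$ is nested inside $B_\iota$.
\end{proof}

\subsection{Labellings and good sets}

We now check that good sets correspond to labellings.

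\begin{lma}
If there is a labelling, then the track has a $(T,\Delta)$-good set.
\label{label=>good}
\end{lma}

\begin{proof}
Let $\phi$ be a labelling, and for each edge $e$ from $u$ to $v$ call the item $(e,\phi(u),\phi(v))$ \emph{chosen}.  We form $F$ from the following hooks:
\begin{itemize}
\item $A_\iota$ and $C_\iota$, for each chosen item $\iota$;
\item for each other item $\iota=(e,a,b)$, where $e$ finishes at $v$, the hook $C_\iota$ if $b\leq\phi(v)$ and the hook $B_\iota$ if $b>\phi(v)$;
\item $Z_{v,\ell}$, whenever $\ell\geq\phi(v)$.
\end{itemize}
In the cell of a node $v$, all lower ends from $F$ have height at most $\phi(v)D$, while all upper ends from $F$, and the ceiling, have height at least $\phi(v)D$.  So the penalty there is $0$.  The cell of an item that is not chosen contains no lower end from $F$, and so also has penalty $0$.  The cell of the chosen item for $e$ has penalty $2^e$.  Hence $\pen(F)=\sum_e 2^e=\Delta$.

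Moreover, summing over the edges $e$ from $u$ to $v$, we have
\begin{align*}
w(F) &= W|I|+\sum_{e}\bigl(K2^e-M+\phi(u)+\phi(v)\bigr)+\sum_v\deg(v)\bigl(q-\phi(v)\bigr)\\
     &= W|I|+K\Delta-Mm+2mq,
\end{align*}
which equals $T$.
\end{proof}

\begin{lma}
If the track has a $(T,\Delta)$-good set, then there is a labelling.
\label{good=>label}
\end{lma}

\begin{proof}
Let $F$ be good.  In the cell of a node $v$, both $\alpha_v(F)$ and $\beta_v(F)$ are multiples of $D$.  Since $\pen(F)<D$, it follows that $\alpha_v(F)\leq\beta_v(F)$.  Define $\phi(v)=\alpha_v(F)/D\in\{0,\ldots,q\}$.  Then $Z_{v,\ell}$ can belong to $F$ only if $\ell\geq\phi(v)$, so these hooks contribute at most $\deg(v)(q-\phi(v))$ to $w(F)$.

For any item $\iota$, the inequality $\alpha_v(F)\leq\beta_v(F)$ shows that $F$ does not contain both $B_\iota$ and $C_\iota$.  Nor does it contain both $A_\iota$ and $B_\iota$, as the cell of $\iota$ would then have penalty greater than $H>\Delta$.  Let $S$ be the set of items $\iota$ for which $F$ contains both $A_\iota$ and $C_\iota$.  An item $\iota\in S$ contributes exactly $W+w(A_\iota)$ to $w(F)$.  Any other item has at most one of its three hooks in $F$, and so contributes at most $W$.

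Put $\sigma=\sum_{(e,a,b)\in S}2^e$.  The cell of an item $(e,a,b)\in S$ has penalty $2^e$, so $\sigma\leq\Delta$.  Our bounds on the contributions give
$$T\leq w(F)\leq W|I|+K\sigma-M|S|+\sum_{(e,a,b)\in S}(a+b)+2mq-\sum_v\deg(v)\phi(v),$$
which rearranges to
\begin{equation}
K(\Delta-\sigma)+M(|S|-m)\leq\sum_{(e,a,b)\in S}(a+b)-\sum_v\deg(v)\phi(v).
\label{main}
\end{equation}
The right-hand side is at most $2q|S|$, and therefore
$$K(\Delta-\sigma)+(M-2q)|S|\leq Mm.$$
Both terms on the left are non-negative.  As $K>Mm$, we must have $\sigma=\Delta$.  As $M>2q(m+1)$, we have $(M-2q)(m+1)>Mm$, and so $|S|\leq m$.

We have thus written $2^m-1$ as a sum of at most $m$ powers of two.  If two of the terms were equal, then repeatedly merging equal terms would express $2^m-1$ as a sum of fewer than $m$ distinct powers of two, contradicting the uniqueness of binary expansions.  So the terms are $2^0,\ldots,2^{m-1}$, and $S$ contains exactly one item $(e,a_e,b_e)$ for each edge $e$.

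Inequality (\ref{main}) now becomes
$$0\leq\sum_{e}\Bigl(\bigl(a_e-\phi(u)\bigr)+\bigl(b_e-\phi(v)\bigr)\Bigr),$$
where $e$ goes from $u$ to $v$.  For $\iota=(e,a_e,b_e)$, we have $a_e\leq\phi(u)$ because $A_\iota\in F$, and $b_e\leq\phi(v)$ because $C_\iota\in F$.  Hence equality holds in each of these inequalities.  So $(\phi(u),\phi(v))=(a_e,b_e)\in R_e$ for every edge $e$, and $\phi$ is a labelling.
\end{proof}

\begin{proof}[Proof of Theorem \ref{encoding}]
By Lemma \ref{noncrossing} we have constructed a track.  By Lemmas \ref{label=>good} and \ref{good=>label}, it has a good set precisely when there is a labelling, that is, precisely when $G$ has a multicoloured clique.  The size bounds hold because $m<2r^2$, $q=n^2$ and $|I|\leq mq^2$.
\end{proof}

\section{Lower bounds for VIOLATION-PATH}
\label{bounds}

Composing the two constructions gives our main result.

\begin{thm}
Unless $\mathbf{FPT}=\mathbf{W[1]}$, VIOLATION-PATH cannot be solved in polynomial time, even when the obstacles are pairwise disjoint quadrilaterals whose coordinates are integers bounded by a polynomial in $N$.
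\label{no-poly}
\end{thm}

\begin{proof}
Given an instance of MULTICOLOURED-CLIQUE with $n$ vertices and $r\geq 2$ classes, construct the track of Theorem \ref{encoding}.  If there are no items, or if $T>w(\mathcal{H})$, then there is no multicoloured clique and we stop.  Otherwise we apply Theorem \ref{simulation}.  In total time $2^{O(r^2)}n^{O(1)}$ we obtain an instance of VIOLATION-PATH and an integer $L$, with
\begin{equation}
N,\ k,\ L\ \leq\ 2^{O(r^2)}n^{O(1)},
\label{size}
\end{equation}
such that $d_k\leq L$ if there is a multicoloured clique and $d_k\geq L+1$ if there is not.

The ceiling, the heights and $\Delta$ are all at most $W\leq w(\mathcal{H})$, and $N\geq w(\mathcal{H})+c$.  So the coordinates are bounded by a polynomial in $N$.  An algorithm that solves such instances in polynomial time would distinguish the two cases, and hence solve MULTICOLOURED-CLIQUE in time $2^{O(r^2)}n^{O(1)}$.
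\end{proof}

Since $k$ and $L$ are small, the same reduction rules out an analogue of the approximation scheme in \cite{akss}, even for unit costs.

\begin{cor}
Unless $\mathbf{FPT}=\mathbf{W[1]}$, no algorithm can, given $\varepsilon>0$ and an instance as in Theorem \ref{no-poly}, find in time polynomial in $N$ and $1/\varepsilon$ a polygonal path from $s$ to $t$ that has length at most $(1+\varepsilon)d_k$ and violates at most $(1+\varepsilon)k$ obstacles.
\label{no-fptas}
\end{cor}

\begin{proof}
Run such an algorithm on the instance constructed above, with $\varepsilon=1/(2k+2L)$.  By (\ref{size}) this takes time $2^{O(r^2)}n^{O(1)}$.  As $(1+\varepsilon)k<k+1$, the output is a $k$-path.  Its length is at most $L+\frac12$ if there is a multicoloured clique, and at least $L+1$ otherwise.  We can tell these cases apart by evaluating the length to within $\frac18$.
\end{proof}

For a quantitative bound we use the standard reduction from colouring to the clique problem (see \cite[Chapter 14]{cygan}), choosing $r$ to balance the two factors in (\ref{size}).

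\begin{cor}
Under the Exponential Time Hypothesis, the instances in Theorem \ref{no-poly} cannot be solved in time $N^{o(\sqrt{\log N})}$.
\label{eth}
\end{cor}

\begin{proof}
Let $J$ be a graph on $\nu\geq 2$ vertices.  Divide its vertices into $r=\lceil\nu^{1/3}\rceil$ groups, each of size at most $\lceil\nu^{2/3}\rceil$, and let $V_i$ be the set of proper 3-colourings of the subgraph induced by the $i^{th}$ group.  Form $G$ by joining two colourings of different groups whenever their union is proper.  Then $J$ is 3-colourable if and only if $G$ has a multicoloured clique, and $G$ has $2^{O(\nu^{2/3})}$ vertices.

By (\ref{size}), our reduction produces an instance with $N\leq 2^{O(\nu^{2/3})}$, and it runs within the same bound.  An algorithm with running time $N^{o(\sqrt{\log N})}=2^{o((\log N)^{3/2})}$ would therefore decide whether $J$ is 3-colourable in time $2^{o(\nu)}$.
\end{proof}

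The path in Lemma \ref{good=>path} consists of axis-parallel segments, and the proof of Lemma \ref{path=>good} uses only that the length of a path is at least the vertical distance it travels.  All three results therefore remain true when length is measured in any $\ell_p$ norm, including the rectilinear metric.

\section{Conclusions and open problems}

Under standard assumptions, neither the exact algorithm of \cite{hks} nor the approximation scheme of \cite{akss} can be extended from convex obstacles to disjoint quadrilaterals.  The difficulty does not come from large numbers or from complicated routes: our instances have small integer coordinates, and the path of Lemma \ref{good=>path} never moves to the left.

Our argument does not give NP-hardness.  The weights $K2^e$ are represented by that many separate obstacles, so an instance with $N$ vertices encodes only $O(\log N)$ constraints.  We suspect that this limitation is inherent in the problem.

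\begin{conj}
VIOLATION-PATH can be solved in quasi-polynomial time for arbitrary pairwise disjoint simple polygons.
\label{quasi}
\end{conj}

Corollary \ref{no-fptas} leaves room for approximation schemes whose running time depends more heavily on $\varepsilon$.

\begin{prob}
For every fixed $\varepsilon>0$, can a $k$-path of length at most $(1+\varepsilon)d_k$ among pairwise disjoint simple polygons be found in polynomial time?
\end{prob}

\begin{thebibliography}{99}

\bibitem{akss} P.~K. Agarwal, N.~Kumar, S.~Sintos and S.~Suri, Computing shortest paths in the plane with removable obstacles, \emph{Proc. SWAT 2018}, LIPIcs 101, 5:1--5:15.

\bibitem{acgk} H.~Alt, S.~Cabello, P.~Giannopoulos and C.~Knauer, Minimum cell connection in line segment arrangements, \emph{Internat. J. Comput. Geom. Appl.} 27 (2017), 159--176.

\bibitem{bk} F.~Bernhart and P.~C. Kainen, The book thickness of a graph, \emph{J. Combin. Theory Ser. B} 27 (1979), 320--331.

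\bibitem{cygan} M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk and S.~Saurabh, \emph{Parameterized Algorithms}, Springer, 2015.

\bibitem{df} R.~G. Downey and M.~R. Fellows, Parameterized computational feasibility, in \emph{Feasible Mathematics II}, Birkh\"auser, 1995, 219--244.

\bibitem{ek} E.~Eiben and I.~Kanj, How to navigate through obstacles?, \emph{Proc. ICALP 2018}; arXiv:1712.04043.

\bibitem{el} E.~Eiben and D.~Lokshtanov, Removing connected obstacles in the plane is FPT, \emph{Proc. SoCG 2020}, LIPIcs 164, 39:1--39:14.

\bibitem{fhrv} M.~R. Fellows, D.~Hermelin, F.~Rosamond and S.~Vialette, On the parameterized complexity of multiple-interval graph problems, \emph{Theoret. Comput. Sci.} 410 (2009), 53--61.

\bibitem{hks} J.~Hershberger, N.~Kumar and S.~Suri, Shortest paths in the plane with obstacle violations, \emph{Proc. ESA 2017}, LIPIcs 87, 49:1--49:14.

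\bibitem{ipz} R.~Impagliazzo, R.~Paturi and F.~Zane, Which problems have strongly exponential complexity?, \emph{J. Comput. System Sci.} 63 (2001), 512--530.

\bibitem{mnprs} A.~Maheshwari, S.~C. Nandy, D.~Pattanayak, S.~Roy and M.~Smid, Geometric path problems with violations, \emph{Algorithmica} 80 (2018), 448--471.

\bibitem{marx} D.~Marx, On the optimality of planar and geometric approximation schemes, \emph{Proc. FOCS 2007}, 338--348.

\end{thebibliography}

\end{document}
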